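# Maximum Likelihood Estimation of Every Separable Functional of a Discrete Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst case squared error risk of the maximum likelihood estimator (MLE) of every functional $F(P)=\sum_{i=1}^S f_i(p_i)$ with bounded $f_i$. For all sample sizes $n$ and alphabet sizes $S$, the risk is equivalent to an explicit expression built from short chords of the $f_i$. The constants are absolute, and no continuity, convexity or growth condition is imposed. The main tool is a strong converse inequality for Bernstein polynomials that is uniform over the weights $1/(x+\sigma)$, $\sigma\ge0$.

For the Shannon entropy and the power sums we also find the risk up to a factor $1+o(1)$, however $S$ varies with $n$. For example, when $1\ll S\ll n$, the risk of the empirical entropy is asymptotic to $\kappa_*^2S^2/n^2+\ln^2S/(4n)$, where $\kappa_*\approx0.580$.

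## I. Introduction

Many properties of a discrete distribution $P$ are sums over its letters. Examples are the entropy $H(P)=-\sum_ip_i\ln p_i$, the power sums $F_\alpha(P)=\sum_ip_i^\alpha$, the support size, and the $L_1$ distance or divergence to a known distribution. The standard estimator of such a quantity is the MLE, which evaluates it at the empirical distribution.

Paninski [2] identified the bias of the empirical entropy with a Bernstein approximation error and studied its Poisson limit. Jiao, Venkat, Han and Weissman [1] then found the order of the worst case risk of the MLE in three settings:

- For $H$ and $n\ge15S$, it is $S^2/n^2+\ln^2S/n$.
- For $F_\alpha$ with $\alpha<1$ and $n\ge S$, it is $S^2/n^{2\alpha}+S^{2-2\alpha}/n$.
- For $F_\alpha$ with $\alpha>1$, its supremum over $S$ is $n^{2-2\alpha}+n^{-1}$.

Their constants depend on $\alpha$ and differ between the upper and lower bounds. For $1<\alpha<3/2$, the dependence on $S$ was left undetermined.

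The minimax rates for these functionals were found in [3]–[5]. The MLE was analyzed further for distributions of bounded entropy [6] and for the $L_1$ distance [7]. Fukuchi and Sakuma [5] treated smooth summands whose derivatives diverge like those of $x^\alpha$, and showed that the MLE is rate-optimal for $3/2\le\alpha\le2$. These analyses all use the particular form of the summand.

For two letters there is a general theory. Totik [8] and Knoop and Zhou [9] proved that the uniform Bernstein error of every continuous function is equivalent to its Ditzian–Totik modulus of smoothness. This does not settle the case of large alphabets. About $\min\{S,1/y\}$ letters can share the probability $y$, so the error at $y$ must be weighted accordingly.

This paper makes two contributions. First, we characterize the worst case bias and risk of the MLE for every separable functional, every $n$ and every $S$, with absolute constants. Second, we obtain the exact leading term of the risk for the functionals of [1], in every regime of $S$. To our knowledge neither result was previously available.

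Section II fixes notation, Section III states the results, and Section IV describes the tools. Sections V and VI prove the upper and lower bounds. The remaining proofs are in the appendices.

## II. Preliminaries

Let $\mathcal M_S$ be the set of distributions on $S\ge2$ letters. From $n$ i.i.d. samples we form the counts $X_i$ and the empirical distribution $P_n=(\hat p_i)$, where $\hat p_i=X_i/n$. Let
$$F(P)=\sum_{i=1}^Sf_i(p_i),\qquad f_i:[0,1]\to\mathbb R\ \text{ bounded}.$$
Write $\mathsf{Bias}(P)=\mathbb EF(P_n)-F(P)$ and $\mathsf{MSE}(P)=\mathbb E(F(P_n)-F(P))^2$, and put
$$\mathsf B=\sup_{P\in\mathcal M_S}|\mathsf{Bias}(P)|,\qquad \mathsf R=\sup_{P\in\mathcal M_S}\mathsf{MSE}(P).$$

When $S=2$, only the sum $f_1(x)+f_2(1-x)$ matters. In that case we assume either that both functions are concave or that $f_2(x)=f_1(1-x)$. The latter can be arranged for any $F$ by averaging. If all $f_i$ equal $f$ and $f(0)=0$, then $S=\infty$ stands for the supremum over finite $S$.

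Let $nY_x$ be binomial with parameters $(n,x)$, and let $B_nf(x)=\mathbb Ef(Y_x)$ be the Bernstein polynomial. We write $g=B_nf$ and $b=g-f$, with subscripts when needed. Then $b(0)=b(1)=0$ and $\mathsf{Bias}(P)=\sum_ib_i(p_i)$.

Put $\varphi(y)=\sqrt{y(1-y)}$. The sample resolves a probability $y$ to within the window
$$I(y)=[y-\delta(y),y+\delta(y)]\cap[0,1],\qquad \delta(y)=\frac{\varphi(y)}{\sqrt n}\vee\frac1n .$$
For $x<y<z$, the gap between a chord and the graph of $f$ is
$$G_f(x,y,z)=\frac{z-y}{z-x}f(x)+\frac{y-x}{z-x}f(z)-f(y).$$
Our results use two local quantities:

- $\omega(f;y)$ is the supremum of $|G_f(x,y,z)|$ over $x<y<z$ with $x,z\in I(y)$. We set $\omega(f;0)=\omega(f;1)=0$.
- $s(f;y)$ is the slope of the chord of $f$ over the whole interval $I(y)$.

*Notation.* $Z$ is a random letter with law $P$, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable. For $\sigma\ge0$ we write $[h]_\sigma=\sup_{0<x<1}|h(x)|/(x+\sigma)$. The symbol $\sim$ means that the ratio tends to one. Constants in $\lesssim$ and $\asymp$ are absolute, except in Theorems 2 and 3, Lemmas 5 and 6, and their proofs, where they may depend on $\alpha$.

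## III. Main results

### A. Estimating a general separable functional

Define
$$\Omega=\sup_{P\in\mathcal M_S}\sum_{i=1}^S\omega(f_i;p_i),\qquad V(P)=\frac1n\operatorname{Var}\big(s(f_Z;p_Z)\big).$$

**Theorem 1.** *For all $n\ge1$, $2\le S<\infty$ and bounded $f_1,\dots,f_S$,*
$$\mathsf B\asymp\Omega,\qquad \mathsf R\asymp\Omega^2+\sup_{P\in\mathcal M_S}V(P).\tag{1}$$
*Moreover, for every $P\in\mathcal M_S$,*
$$\Big|\sqrt{\mathsf{MSE}(P)}-\sqrt{V(P)}\Big|\lesssim\Omega.\tag{2}$$

Boundedness cannot be dropped. If all $f_i$ equal a discontinuous solution of Cauchy's equation, then $F$ is constant while $\Omega=\infty$.

When the summands coincide, the supremum over distributions reduces to one variable.

**Corollary 1.** *Let all $f_i$ equal $f$ and let $2\le S\le\infty$. Assume $f(x)=f(1-x)$ if $S=2$, and $f(0)=0$ if $S=\infty$. Then*
$$\mathsf R\asymp\sup_{0<y<1}\left\{\Big(\frac{\omega(f;y)}{y+1/S}\Big)^2+\frac{y(1-y)\big(s(f;y)-s(f;\frac12)\big)^2}{n\,(y+1/S)}\right\}.$$

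### B. Rates for $H(P)$ and $F_\alpha(P)$ on the whole range

Let $\ln_\alpha x=\int_1^xt^{-\alpha}dt$, and let $T_\alpha(P)=\sum_ip_i\ln_\alpha(1/p_i)$ be the Tsallis entropy. Then $T_1=H$ and $F_\alpha=1+(1-\alpha)T_\alpha$.

**Corollary 2.** *Uniformly in $0<\alpha\le2$, $n\ge1$ and $2\le S<\infty$, the MLE of $T_\alpha$ satisfies*
$$\mathsf R\asymp\Omega_\alpha^2+\frac{(\ln_\alpha S)^2}{n},\qquad
\Omega_\alpha=\begin{cases}Sn^{-\alpha}\vee S^{2-\alpha}n^{-1},&S\le n,\\[2pt] \int_n^{2S}t^{-\alpha}dt,&S>n.\end{cases}$$

For fixed $1<\alpha<3/2$ and $S\le n$, the rate is therefore $S^{4-2\alpha}/n^2+1/n$. The minimax rate is $S^2/(n\ln n)^{2\alpha}+1/n$ [5]. So for $S=n^\gamma$ with $1/(4-2\alpha)<\gamma<1$, the MLE is suboptimal by a power of $n$. The corresponding comparisons in [1] show only a logarithmic loss.

### C. Exact constants for $H(P)$ and $F_\alpha(P)$

Fix $\alpha>0$. Let $f(x)=x^\alpha$ if $\alpha\ne1$, and $f(x)=-x\ln x$ if $\alpha=1$. Let $N_\lambda$ be Poisson with mean $\lambda$. For $\alpha\le3/2$, set
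$$\kappa(\lambda)=|\mathbb Ef(N_\lambda)-f(\lambda)|,\qquad A(t)=\frac S{n^\alpha}\,\bar\kappa\Big(\frac{tn}S\Big),\qquad A=A(1),$$
where $\bar\kappa$ is the least concave majorant of $\kappa$ on $[0,\infty)$. For $\alpha\le1$, Lemma 5 shows that $\kappa$ has a unique maximizer $\lambda_\alpha$ and that $\bar\kappa(\lambda)=\kappa(\lambda\wedge\lambda_\alpha)$. For $\alpha>1/2$, set
$$t_\alpha=1-\frac1{2\alpha},\qquad c_\alpha=\alpha^2t_\alpha^{2\alpha-1}(1-t_\alpha),\qquad v(P)=\operatorname{Var}f'(p_Z).$$

**Theorem 2 (Large alphabets).** *As $n$ and $S$ tend to infinity in any manner,*
$$\mathsf R\sim\begin{cases}
A^2,&0<\alpha\le\frac12,\\[4pt]
\displaystyle\max_{0\le\theta\le1}\Big\{(1-\theta)^2A^2+\frac{c_\alpha(\theta S)^{2-2\alpha}}n\Big\},&\frac12<\alpha<1,\\[8pt]
\displaystyle A^2+\frac{\ln^2S}{4n},&\alpha=1,\\[8pt]
\displaystyle\max_{0\le\theta\le1}\Big\{A(1-\theta)^2+\frac{\alpha^2\theta^{2\alpha-1}(1-\theta)}n\Big\},&1<\alpha\le\frac32,\\[8pt]
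c_\alpha/n,&\alpha>\frac32.
\end{cases}$$
*In the fourth line, $A(1-\theta)^2$ is the square of the function $A(\cdot)$ evaluated at $1-\theta$.*

**Theorem 3 (Fixed alphabets).** *Fix $S$ and let $n\to\infty$. If $\alpha>1/2$, then $n\mathsf R\to\max_Pv(P)$. If $\alpha\le1/2$, then*
$$n^{2\alpha}\mathsf R\to\sup_{\lambda_1,\dots,\lambda_{S-1}\ge0}\Big\{\Big(\sum_{i<S}\kappa(\lambda_i)\Big)^2+\sum_{i<S}\operatorname{Var}(N_{\lambda_i}^\alpha)\Big\}.$$

By passing to subsequences, the two theorems cover every sequence $S=S_n$.

For the entropy, numerical evaluation gives $\lambda_1\approx1.338$ and $\kappa_*=\kappa(\lambda_1)\approx0.580$. When $1\ll S\ll n$, the coefficient of $S^2/n^2$ is thus about $0.337$, whereas the bounds of [1] have coefficients $1/8$ and $1$.

The maxima over $\theta$ appear because bias and variance compete. They compete for letters when $1/2<\alpha<1$, and for probability mass when $1<\alpha\le3/2$.

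## IV. Fundamental ideas of the analysis

### A. Variance

We subtract a linear statistic and control what remains through Taylor remainders. For any numbers $a_i$ and $c$,
$$n\Big\|\sum_ia_i(\hat p_i-p_i)\Big\|_2^2=\operatorname{Var}(a_Z)=\sum_{i<j}p_ip_j(a_i-a_j)^2\le2\sum_i\varphi^2(p_i)(a_i-c)^2.\tag{3}$$
Write
$$D_h(z,y)=h(z)-h(y)-h'(y)(z-y)=(z-y)^2\int_0^1(1-w)\,h''(y+w(z-y))\,dw .$$
If $|h''|\le k''$, then $|D_h|\le D_k$. We use three comparison functions.

First, $k''=1/\varphi^2$ gives the binary divergence $D_k(z,y)=d(z\|y)$. The Chernoff bound $\mathbb P(n\,d(Y_x\|x)\ge t)\le2e^{-t}$ and the binomial moment bound $\mathbb E(Y_x-x)^4\le3x^2/n^2+x/n^3$ yield
$$\|n\,d(Y_x\|x)\|_4\le3,\qquad \|Y_x-x\|_4\le2\big(\sqrt{x/n}+1/n\big).\tag{4}$$

Second, let $\psi_\sigma(x)=\sigma x\ln x+(1+\sigma)(1-x)\ln(1-x)$, so that $\psi_\sigma''(x)=(x+\sigma)/\varphi^2(x)$. The inequality $a\ln(a/c)-a+c\le(a-c)^2/c$ gives
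$$D_{\psi_\sigma}(z,y)\le\psi_\sigma''(y)(z-y)^2.\tag{5}$$
Suppose $x<y<z$ with $x,z\in I(y)$. The law on $\{x,z\}$ with mean $y$ has variance $(z-y)(y-x)\le2\varphi^2(y)/n$. Hence
$$0\le G_{n\psi_\sigma}(x,y,z)\le2(y+\sigma).\tag{6}$$

Third, suppose $|h''(t)|\le\alpha t^{\alpha-2}$ with $0<\alpha\le2$. Since $y+w(z-y)\ge(1-w)y$,
$$|D_h(z,y)|\le y^{\alpha-2}(z-y)^2.\tag{7}$$

### B. Bias

We use the following published result.

**Lemma 1** (Totik [8]; Knoop and Zhou [9]). *There is an absolute constant $C_0$ such that, for all $h\in C[0,1]$ and $n\ge1$,*
$$\|\varphi^2(B_nh)''\|_\infty\le C_0\,n\,\|B_nh-h\|_\infty .$$

This is their inequality $\omega^2_\varphi(h,n^{-1/2})\lesssim\|B_nh-h\|_\infty$ for the Ditzian–Totik modulus, combined with the standard estimate $\|\varphi^2(B_nh)''\|_\infty\lesssim n\,\omega_\varphi^2(h,n^{-1/2})$ [10, Chs. 2 and 9].

We also need an elementary bound, valid for every function $h$:
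$$\frac{\varphi^2(x)}n|(B_nh)''(x)|\le\sqrt2\,\|h(Y_x)\|_2.\tag{8}$$
Indeed, $\frac{\varphi^2(x)}n(B_nh)''(x)=\mathbb E[h(Y_x)K]$, where
$$K=\frac{n(Y_x-x)^2-(1-2x)(Y_x-x)-\varphi^2(x)}{\varphi^2(x)}.$$
This Krawtchouk polynomial has $\mathbb EK^2=2(n-1)/n$; see [11].

The central step is a weighted form of Lemma 1.

**Lemma 2.** *For every $f:[0,1]\to\mathbb R$, $n\ge1$ and $\sigma\ge0$:*

(a) $[B_nf-f]_\sigma\lesssim[\omega(f;\cdot)]_\sigma$;

(b) $\frac1n[\varphi^2(B_nf)'']_\sigma+[\omega(f;\cdot)]_\sigma\lesssim[B_nf-f]_\sigma$.

Strong converse inequalities with a fixed Jacobi weight are known in related settings [12], [13]. Here the uniformity in $\sigma$ is essential. To obtain it, we apply Lemma 1 to a function whose second derivative is $(B_nf)''(x)/(x+\sigma)$. When $n\sigma$ is large, the weight barely changes across a window, and the resulting error can be absorbed.

### C. From one letter to the alphabet

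The next lemma supplies the appropriate weight for each letter.

**Lemma 3.** *Let $h_i:[0,1]\to[0,\infty)$ satisfy $h_i(0)=0$ and $\sum_ih_i(p_i)\le m$ for all $P\in\mathcal M_S$. Then there are $\sigma_i\ge0$ with $\sum_i\sigma_i\le1$ and $h_i(x)\le6m(x+\sigma_i)$ for all $i$ and $x$.*

*Proof.* Assume $m>0$. If $\sum_ix_i\le1$, then $\sum_ih_i(x_i)\le2m$, as one sees by treating the first letter and the others separately.

Put $\sigma_i=\sup_x\{h_i(x)/(6m)-x\}$. Only points with $h_i(x_i)\ge6mx_i$ matter in this supremum. Choose one such point for each $i$. If $\sum_ix_i>1$, some subfamily has its sum in $[1/2,1]$, and its $h_i(x_i)$ add up to at least $3m$. This is impossible. So $\sum_ix_i\le1$, and therefore $\sum_i\sigma_i\le1/3$. ∎

## V. Proofs of the upper bounds

### A. Bounding the bias

Apply Lemma 3 to $h_i=\omega(f_i;\cdot)$, and then apply Lemma 2(a). This gives $|b_i(x)|\lesssim\Omega\,(x+\sigma_i)$ with $\sum_i\sigma_i\le1$. Summing over the letters yields $\mathsf B\lesssim\Omega$.

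### B. Bounding the variance

**Lemma 4.** *If $|b_i(x)|\le\mu(x+\sigma_i)$ for all $i$ and $x$, where $\sigma_i\ge0$ and $\sum_i\sigma_i\le1$, then for every $P$,*
$$\Big\|F(P_n)-F(P)-\sum_is(f_i;p_i)(\hat p_i-p_i)\Big\|_2\lesssim\mu .$$

By Section V-A we may take $\mu\lesssim\Omega$. By (3), the linear statistic has second moment $V(P)$. This proves (2), and with it the upper bound on $\mathsf R$ in (1).

### C. Upper bounds in Theorem 2

Let $f$ be as in Section III-C.

**Lemma 5.** *Let $0<\alpha\le3/2$.*

(a) *The function $\kappa$ is continuous, and positive on $(0,\infty)$. As $\lambda\to\infty$, $\kappa(\lambda)\sim\frac12|f''(1)|\lambda^{\alpha-1}$. As $\lambda\to0$, it is asymptotic to $\lambda^\alpha$, $\lambda\ln(1/\lambda)$ or $\lambda$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. If $\alpha>1$, then $\kappa(\lambda)\le\lambda$.*

(b) *If $\alpha\le1$, then $\kappa$ has a unique maximizer $\lambda_\alpha$, and $\bar\kappa(\lambda)=\kappa(\lambda\wedge\lambda_\alpha)$.*

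(c) *There is $C=C(\alpha)$ with $(1-Cp)\,n^{-\alpha}\kappa(np)\le|b(p)|\le n^{-\alpha}\kappa(np)$ for all $n$ and $p$.*

**Lemma 6.** *The following hold uniformly in $P\in\mathcal M_S$.*

(a) *If $\alpha\le1$, then $\operatorname{Var}F(P_n)\lesssim n^{1-2\alpha}\ln^2(en)$. If $\alpha\le1/2$, then also $\operatorname{Var}F(P_n)\le Sn^{-2\alpha}$.*

(b) *If $\alpha>1/2$, then*
$$\Big|\sqrt{\mathsf{MSE}(P)}-\sqrt{\mathsf{Bias}(P)^2+v(P)/n}\Big|\lesssim\begin{cases}\sqrt S\,n^{-\alpha},&\alpha\le1,\\ n^{-(\alpha\wedge2)/2},&\alpha>1.\end{cases}$$

Passing to subsequences, assume that $n/S$ converges in $[0,\infty]$. By Lemma 5(c) and Jensen's inequality, letters of total mass at most $t$ contribute at most $A(t)$ to the absolute bias. There are four cases.

*1) $\alpha\le1/2$, or $\alpha\le1$ and $S\gtrsim n$.* Here $A\gtrsim n^{-\alpha}(S\wedge n)$, so the variance is $o(A^2)$ by Lemma 6(a). Thus $\mathsf R\le(1+o(1))A^2$.

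When $S\gtrsim n$, Lemma 5(a) gives $A\gtrsim S^{1-\alpha}$ for $\alpha<1$ and $A\gtrsim1\vee\ln(S/n)$ for $\alpha=1$. Hence the expressions in Theorem 2 are all asymptotic to $A^2$ in this case.

In the remaining cases, Lemma 6(b) lets us replace $\mathsf{MSE}(P)$ by $\mathsf{Bias}(P)^2+v(P)/n$.

*2) $\alpha=1$ and $S=o(n)$.* Let $\iota=\ln(1/p_Z)$. The variable $\iota\wedge\ln S$ has standard deviation at most $\frac12\ln S$. Also $\mathbb P(\iota>\ln S+t)\le e^{-t}$, so $\|(\iota-\ln S)_+\|_2\le\sqrt2$. Therefore $v(P)\le(\frac12\ln S+\sqrt2)^2$, a weak form of a bound of Reeb and Wolf [14]. Together with $|\mathsf{Bias}|\le A$, this gives the claim.

*3) $1/2<\alpha<1$ and $S=o(n)$.* Eventually $A=Sn^{-\alpha}\kappa(\lambda_\alpha)$. Fix $K$, and call a letter large if $np_i>K$. Suppose that $k=\theta S$ letters are large. Since $\kappa(\lambda)\to0$ at infinity,
$$|\mathsf{Bias}(P)|\le(1-\theta+\epsilon_K)A,\qquad\text{where }\epsilon_K\to0\text{ as }K\to\infty .$$
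The other letters satisfy $\frac1n\sum p_if'(p_i)^2\le K^{2\alpha-1}Sn^{-2\alpha}=o(A^2)$.

Let $\eta=p_Z^{\alpha-1}\mathbf 1\{Z\text{ large}\}$ and $c=t_\alpha^\alpha k^{1-\alpha}$. If $k\ge1$, the function $p^{2\alpha-1}-2cp^\alpha$ is maximized at $p=t_\alpha/k$. Hence
$$\operatorname{Var}\eta\le\mathbb E(\eta-c)^2=c^2+\sum_{i\text{ large}}(p_i^{2\alpha-1}-2cp_i^\alpha)\le k^{2-2\alpha}t_\alpha^{2\alpha-1}(1-t_\alpha).$$
Thus $\sqrt{v(P)/n}\le\sqrt{c_\alpha(\theta S)^{2-2\alpha}/n}+o(A)$. Let $n\to\infty$ and then $K\to\infty$.

*4) $\alpha>1$.* Fix $\epsilon>0$, and call a letter heavy if $p_i>\epsilon$. Let $m=\max_ip_i$ and $\eta=p_Z^{\alpha-1}\mathbf 1\{Z\text{ heavy}\}$, and define $\theta$ by $\mathbb E\eta=\theta m^{\alpha-1}$. Then $\theta$ is at most the total heavy mass, and $\theta\ge m$ if some letter is heavy. Since $0\le\eta\le m^{\alpha-1}$,
$$\operatorname{Var}\eta\le m^{2\alpha-2}\theta(1-\theta)\le\theta^{2\alpha-1}(1-\theta),\qquad \sqrt{v(P)}\le\alpha\sqrt{\operatorname{Var}\eta}+\alpha\epsilon^{\alpha-1}.$$
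If $\alpha\le3/2$, Lemma 5 gives $|\mathsf{Bias}(P)|\le A(1-\theta)+O_\epsilon(1/n)$. If $\alpha>3/2$, the bias is $O(n^{1-\alpha}+n^{-1})=o(n^{-1/2})$ by [1, Theorem 1], and $\theta^{2\alpha-1}(1-\theta)$ is maximized at $t_\alpha$. Let $n\to\infty$ and then $\epsilon\to0$. ∎

## VI. Proofs of the lower bounds

### A. Lower bounds for a general separable functional

The biases of different letters may cancel at a given $P$. The next lemma shows that this gains only a constant factor in the worst case. Its proof uses the doubling argument from Hyers's stability theorem [15].

**Lemma 7.** $\sup_P\sum_i|b_i(p_i)|\le22\,\mathsf B$.

By Lemmas 7 and 3, there are $\sigma_i\ge0$ with $\sum_i\sigma_i\le1$ and $|b_i(x)|\lesssim\mathsf B\,(x+\sigma_i)$. Lemma 2(b) gives $\omega(f_i;x)\lesssim\mathsf B\,(x+\sigma_i)$. Summing over the letters, we obtain
$$\Omega\lesssim\mathsf B\le\sqrt{\mathsf R}.$$
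Now (2) gives $\sqrt{V(P)}\lesssim\sqrt{\mathsf R}$ for every $P$. This completes the proof of Theorem 1. ∎

### B. Lower bounds in Theorem 2

We follow the cases of Section V-C. All the terms $b(p_i)$ have the same sign. We bound the bias from below by Lemma 5(c), and $v(P)$ by retaining some of the pairs in (3).

In cases 3 and 4 it suffices to treat each fixed $\theta\in(0,1)$, because the expressions in Theorem 2, divided by their maxima, are equicontinuous in $\theta$. In case 4 this follows from the concavity of $\bar\kappa$ and from $\bar\kappa(\lambda)\asymp\lambda\wedge\lambda^{\alpha-1}$.

*1)* Give $S-1$ letters the mass $(\lambda_\alpha/n)\wedge(1/S)$ each, and give the last letter the rest. The absolute bias is at least $(1-o(1))A$.

*2) and 3)* Choose $k$ and $t$ as follows:

- for $\alpha=1$, let $k=\lceil S/\ln S\rceil$ and $t=1/2$;
- for $\alpha<1$, let $k=\lfloor\theta S\rfloor$ and $t=t_\alpha$.

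Give $k$ letters the mass $t/k$ each, and $S-k-1$ letters the mass $\lambda_\alpha/n$ each. The last letter has mass $1-t-o(1)$. Then
$$|\mathsf{Bias}(P)|\ge(1-k/S-o(1))A,\qquad v(P)\ge(1-o(1))\,t(1-t)\big(f'(t/k)-O(1)\big)^2.$$
The last expression is asymptotic to $\frac14\ln^2S$ for $\alpha=1$, and to $c_\alpha(\theta S)^{2-2\alpha}$ for $\alpha<1$.

*4)* Give one letter the mass $\theta$, and distribute the rest so that all other masses tend to zero uniformly. Then $v(P)\to\alpha^2\theta^{2\alpha-1}(1-\theta)$. Taking $\theta=t_\alpha$ settles $\alpha>3/2$.

For $\alpha\le3/2$, put $\lambda=(1-\theta)n/S$. If $\lambda\to0$ or $\lambda\to\infty$, spread the remaining mass evenly. Lemma 5(a) gives $\bar\kappa(\lambda)\sim\kappa(\lambda)$ in both limits, so the absolute bias is at least $(1-o(1))A(1-\theta)$.

If $\lambda\to\lambda_0\in(0,\infty)$, fix a law on at most two points with mean $\lambda_0$, under which $\kappa$ has mean at least $\bar\kappa(\lambda_0)-\epsilon$. Assign its values to the numbers $np_i$ in the proportions it prescribes, up to rounding. Then rescale by $1+o(1)$ so that these masses sum to $1-\theta$. The absolute bias is at least $Sn^{-\alpha}(\bar\kappa(\lambda_0)-\epsilon-o(1))$. Letting $\epsilon\to0$ finishes the proof. ∎

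## Appendix A. Proofs of the main lemmas

### A. Proof of Lemma 2(b)

We begin with an observation. Let $u(x)=x+\sigma$, and suppose that $|b|\le\mu u$ and $|g''|\le nM\psi_\sigma''$. Since $u$ is affine, $|G_b(x,y,z)|\le2\mu u(y)$. By (6), $|G_g(x,y,z)|\le2Mu(y)$ for $x,z\in I(y)$. Hence
$$\omega(f;y)\le2(\mu+M)u(y).\tag{9}$$
It therefore suffices to show that $M=\frac1n[\varphi^2g'']_\sigma$ is at most a constant times $\mu=[b]_\sigma$. We may assume $\mu<\infty$ and $n\ge2$. Let $L=(18C_0+26)^2$.

*Step 1: $\sigma\ge L/n$.* Here $M<\infty$, because $g$ is a polynomial. Choose $h\in C^2[0,1]$ with $h''=g''/u$, so that $|h''|\le nM/\varphi^2$.

Fix $x\in(0,1)$. Let $r$ be the function $t\mapsto u(x)h(t)-g(t)$ minus its tangent line at $x$. Then $r''(t)=(x-t)h''(t)$, so
$$|r(z)|\le M\,|z-x|\;n\,d(z\|x).$$
Since $\sigma\ge L/n$, we have $\sqrt{x/n}\le u(x)/(2\sqrt L)$ and $1/n\le u(x)/L$. The Cauchy–Schwarz inequality and (4) give
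$$\|r(Y_x)\|_2\le\frac{9M}{\sqrt L}\,u(x).\tag{10}$$

As $B_ng-g=B_nb$, we have the two identities
$$u(x)\,(B_nh-h)(x)=B_nb(x)+\mathbb Er(Y_x),$$
$$g''(x)=u(x)(B_nh)''(x)-(B_nr)''(x)-(B_nb)''(x).$$
We have $|B_nb|\le\mu u$, and $x$ is arbitrary. So the first identity and (10) give
$$\|B_nh-h\|_\infty\le\mu+9M/\sqrt L.$$

Multiply the second identity by $\varphi^2(x)/(nu(x))$. Bound its first term by Lemma 1 and the other two by (8), using (10) and $\|b(Y_x)\|_2\le\mu\,(u(x)+\sqrt{x/n})\le\frac32\mu u(x)$. Taking the supremum over $x$,
$$M\le C_0\Big(\mu+\frac{9M}{\sqrt L}\Big)+\frac{13M}{\sqrt L}+3\mu=(C_0+3)\mu+\frac M2 .$$
Thus $M\le2(C_0+3)\mu$.

*Step 2: $\sigma<L/n$.* Apply Step 1 and (9) with $\tau=L/n$ in place of $\sigma$. Since $[b]_\tau\le\mu$,
$$\varphi^2(x)|g''(x)|\lesssim n\mu\,(x+L/n),\qquad \omega(f;x)\lesssim\mu\,(x+L/n).$$
For $x\ge1/n$, the first bound is the one required.

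For $x<1/n$, use the formula $g''(x)=n(n-1)\,\mathbb E\Delta_{K'}$, where $K'$ is binomial with parameters $(n-2,x)$ and
$$\Delta_k=f\big(\tfrac{k+2}n\big)-2f\big(\tfrac{k+1}n\big)+f\big(\tfrac kn\big).$$
We have $|\Delta_k|\le2\omega(f;\frac{k+1}n)\lesssim\mu(k+1+L)/n$. Hence $|g''(x)|\lesssim n\mu\le n\mu\,\psi_\sigma''(x)$. ∎

### B. Proof of Lemma 2(a)

We use the customary interpolation at Chebyshev nodes. Let $m=\lceil4\sqrt n\rceil$, $\beta=\pi/(2m)$ and $x_j=\sin^2(j\beta)$ for $0\le j\le m$.

If $y=\sin^2t$ and $|t'-t|\le\beta$, then
$$|\sin^2t'-y|=|\sin(t'-t)\sin(t'+t)|\le2\beta\varphi(y)+\beta^2\le\delta(y).$$
So every cell $[x_j,x_{j+1}]$ that contains $y$ lies in $I(y)$. For $0<j<m$, concavity of the sine gives
$$|x_{j\pm1}-x_j|=\sin\beta\,\sin((2j\pm1)\beta)\gtrsim\frac{\varphi(x_j)}{\sqrt n},\qquad x_{j+1}\le4x_j,\qquad 1-x_{j-1}\le4(1-x_j).$$

Let $\Psi=n\psi_\sigma$, $u(x)=x+\sigma$ and $w=[\omega(f;\cdot)]_\sigma$. The last two inequalities show that $\Psi''\ge\frac14\Psi''(x_j)$ on $(x_{j-1},x_{j+1})$. Consequently, for an absolute constant $c>0$,
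$$G_\Psi(x_{j-1},x_j,x_{j+1})\ge c\,u(x_j),\qquad |G_f(x_{j-1},x_j,x_{j+1})|\le w\,u(x_j).$$

Let $\Lambda$ denote piecewise linear interpolation at the nodes. The last display shows that both functions $(w/c)\Lambda\Psi\pm\Lambda f$ are convex. Also $|\Lambda f-f|\le wu$, and $0\le\Lambda\Psi-\Psi\le2u$ by (6). Jensen's inequality and (5) give
$$|\mathbb E\Lambda f(Y_x)-\Lambda f(x)|\le\frac wc\big(\mathbb ED_\Psi(Y_x,x)+2u(x)\big)\le\frac{3w}c\,u(x).$$
Therefore $|b(x)|\le(2+3/c)\,w\,u(x)$. ∎

### C. Proof of Lemma 4

Letters with $p_i=0$ can be ignored, and a point mass is trivial. On $\mathcal M_S$, the functional $F$ differs from $\sum_ig_i(p_i)$ by at most $2\mu$. Lemma 2(b) gives $|g_i''|\lesssim n\mu\,\psi_{\sigma_i}''$. Since $D_{\psi_\sigma}=\sigma d+D_{\psi_0}$,
$$\Big|F(P_n)-F(P)-\sum_ig_i'(p_i)(\hat p_i-p_i)\Big|\lesssim\mu+\mu n\sum_i\big\{\sigma_i\,d(\hat p_i\|p_i)+D_{\psi_0}(\hat p_i,p_i)\big\}.$$

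For $p_i\le1/2$, (5) gives $D_{\psi_0}(\hat p_i,p_i)\le2(\hat p_i-p_i)^2$. At most one letter has $p_i>1/2$, and for it we use $D_{\psi_0}\le d$.

The vector $n(P_n-P)$ is a sum of $n$ independent centered vectors, each of squared length at most $2$. The fourth moment of its length expands into at most $3n^2$ nonzero terms, each at most $4$. Hence $\|n\sum_i(\hat p_i-p_i)^2\|_2\le\sqrt{12}$. Together with (4), this shows that the right side above has $L^2$ norm $O(\mu)$.

It remains to replace $g_i'(p_i)$ by $s(f_i;p_i)$. Drop the index $i$, and note that $\sigma\le1$. By (3), it suffices to prove
$$\frac{\varphi(y)}{\sqrt n}\,|s(f;y)-g'(y)|\lesssim\mu\sqrt{y+\sigma}.\tag{11}$$
Write $I(y)=[x,z]$ and $\delta=\delta(y)$, so that $z-x\ge\delta$. We have $s(f;y)=s(g;y)-s(b;y)$.

First, $|s(b;y)|\le2\mu(y+\sigma+\delta)/\delta$. Since $\varphi(y)/\sqrt n\le\delta\wedge\sqrt y$, this term satisfies (11).

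Next, $s(g;y)$ is the average of $g'$ over $I(y)$, and
$$|g'(t)-g'(y)|\lesssim n\mu\Big(\sigma\Big|\ln\frac ty\Big|+\Big|\ln\frac{1-t}{1-y}\Big|\Big).$$
We have $|\ln(t/y)|\le|t-y|/\sqrt{ty}$ and $z\ge y\vee\frac1n\ge n\delta^2$. So the average of $|\ln(t/y)|$ is at most $2\delta/\sqrt{yz}\le2/\sqrt{ny}$. By symmetry, the other logarithm has average at most $2/\sqrt{n(1-y)}$. Thus
$$\frac{\varphi(y)}{\sqrt n}|s(g;y)-g'(y)|\lesssim\mu(\sigma+\sqrt y),$$
which proves (11). ∎

### D. Proof of Lemma 5

We have $|f''(x)|=c\int_0^\infty e^{-xr}r^{1-\alpha}dr$ with $c=|f''(1)|/\Gamma(2-\alpha)$. By Tonelli's theorem, a binomial or Poisson variable $X$ with mean $\lambda$ satisfies
$$|\mathbb Ef(X)-f(\lambda)|=c\int_0^\infty(\mathbb Ee^{-rX}-e^{-r\lambda})\,r^{-1-\alpha}dr.\tag{12}$$
Put $a=1-e^{-r}$. Then $\mathbb Ee^{-rX}$ equals $e^{-\lambda a}$ in the Poisson case and $(1-pa)^n$ in the binomial case.

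(a) Continuity is clear, and positivity follows from (12). For $\lambda\to\infty$, the range $r>1$ contributes an exponentially small amount. On $r\le1$, substitute $r=w/\lambda$ and apply dominated convergence, using $a\ge r/2$ and $0\le r-a\le r^2/2$. For $\lambda\to0$, use $\mathbb Ef(N_\lambda)=f(1)\lambda+O(\lambda^2)$. If $\alpha>1$, then
$$\mathbb EN_\lambda^\alpha=\lambda\,\mathbb E(N_\lambda+1)^{\alpha-1}\le\lambda(\lambda+1)^{\alpha-1}\le\lambda^\alpha+\lambda .$$

(b) Differentiate (12) twice, and take $a$ as the variable of integration in the first term. This gives $\kappa''(\lambda)=c\int_0^\infty t^2e^{-\lambda t}m(t)\,dt$, where
$$m(t)=\frac{\mathbf 1\{t<1\}}{(1-t)\,|\ln(1-t)|^{1+\alpha}}-t^{-1-\alpha}.$$
For $t=1-e^{-r}$ we have $t/r\ge e^{-r/2}$, so $(t/r)^{1+\alpha}\ge1-t$. Thus $m\ge0$ on $(0,1)$ and $m<0$ on $(1,\infty)$.

It follows that $e^\lambda\kappa''(\lambda)$ is strictly increasing. So $\kappa$ is first strictly concave and then strictly convex. Being bounded, it decreases on the convex part.

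The maximum is attained. For $\alpha<1$ this holds because $\kappa(\infty)=0$. For $\alpha=1$ it holds because
$$\kappa(1)\ge e^{-1}\big(\ln2+\tfrac12\ln3+\tfrac16\ln4\big)>\tfrac12=\kappa(\infty).$$
Hence the maximizer is unique and $\kappa$ is concave up to it, which proves (b).

(c) Let $\lambda=np$. By scaling, $n^\alpha|b(p)|$ is the left side of (12) for the binomial variable. Since $(1-pa)^ne^{\lambda a}\ge(1-p^2a^2)^n$,
$$0\le e^{-\lambda a}-(1-pa)^n\le p\lambda a^2e^{-\lambda a}.$$
Splitting the integral at $r=1$ and using (a), we get
$$\int_0^\infty\lambda a^2e^{-\lambda a}r^{-1-\alpha}dr\lesssim\lambda\wedge\lambda^{\alpha-1}\lesssim\kappa(\lambda).$$
This proves (c). ∎

### E. Proof of Lemma 6

As in [1], we use the negative association of multinomial counts [16]. It implies that a sum of nondecreasing functions of distinct counts has variance at most the sum of the variances. The same holds for nonincreasing functions.

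(a) Changing one observation changes $F(P_n)$ by at most $2n^{-\alpha}\ln(en)$. The first claim follows from the bounded differences inequality.

For the second, let $\alpha\le1/2$ and $\lambda=np_i$. If $\lambda\le1$, then $\mathbb EX_i^{2\alpha}\le\lambda\le1$. If $\lambda\ge1$, the inequality $|X_i^\alpha-\lambda^\alpha|\le\lambda^{\alpha-1}|X_i-\lambda|$ gives
$$\mathbb E(X_i^\alpha-\lambda^\alpha)^2\le\lambda^{2\alpha-1}\le1.\tag{13}$$
Now sum over $i$.

(b) We have $F(P_n)-F(P)=\sum_if'(p_i)(\hat p_i-p_i)+\sum_ir_i$, where $r_i=D_f(\hat p_i,p_i)$ and the sums run over $p_i>0$. The linear part has variance $v(P)/n$, so it suffices to bound $\operatorname{Var}\sum_ir_i$.

Split each $r_i$ into its parts on $\{\hat p_i\ge p_i\}$ and $\{\hat p_i<p_i\}$. Both parts are monotone in $\hat p_i$, in directions that do not depend on $i$. Hence
$$\operatorname{Var}\sum_ir_i\le2\sum_i\mathbb Er_i^2.$$

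For $1/2<\alpha\le1$, we have $\mathbb Er_i^2\lesssim n^{-2\alpha}$ in each of the following cases:

- If $\alpha=1$, use $|r_i|\le d(\hat p_i\|p_i)$ and (4).
- If $\alpha<1$ and $p_i\ge1/n$, use (7) and (4).
- If $\alpha<1$ and $p_i<1/n$, use $|r_i|\le p_i^\alpha+p_i^{\alpha-1}\hat p_i$ and $\mathbb E\hat p_i^2\le2p_i/n$.

For $\alpha>1$, put $\gamma=\alpha\wedge2$. Then $|r_i|\lesssim|\hat p_i-p_i|^\gamma$. Hölder's inequality between the second and fourth moments gives
$$\mathbb Er_i^2\lesssim(p_i/n)^{2-\gamma}(p_i/n^2)^{\gamma-1}=p_in^{-\gamma}.$$
Summing over $i$ completes the proof. ∎

### F. Proof of Lemma 7

If $S=2$, our convention makes $b_1(p_1)$ and $b_2(p_2)$ have the same sign, and there is nothing to prove.

Let $S\ge3$ and consider any three letters, labelled $1,2,3$. Distributions on two letters give $|b_i(x)+b_j(1-x)|\le\mathsf B$ for $i\ne j$. Hence
$$|b_1(x)-b_2(x)|\le2\mathsf B,\qquad |b_1(x)+b_1(1-x)|\le3\mathsf B.$$
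For $x\le1/2$, comparing $(x,x,1-2x)$ with $(2x,0,1-2x)$ gives $|2b_1(x)-b_1(2x)|\le4\mathsf B$.

Let $m=\|b_1\|_\infty$, which is finite. Then $|b_1|\le m/2+2\mathsf B$ on $[0,1/2]$, and so $m\le m/2+5\mathsf B$. Thus $\|b_i\|_\infty\le10\mathsf B$ for every $i$.

Given $P$ and a proper subset $T$ of the letters, move all the mass outside $T$ to one letter outside $T$. This shows that $|\sum_{i\in T}b_i(p_i)|\le11\mathsf B$. The same bound is trivial when $T$ is the whole alphabet. Apply it to the positive and the negative terms. ∎

## Appendix B. Proofs of the corollaries and Theorem 3

### A. Proof of Corollary 1

It suffices to treat finite $S$, since both sides increase to their values at $S=\infty$. Let $u(y)=y+1/S$, $s(y)=s(f;y)$ and $V^*=\sup_PV(P)$.

Since $\sum_iu(p_i)=2$, we have $\Omega\le2[\omega(f;\cdot)]_{1/S}$. Conversely, we can give the mass $y$ to $(S-1)\wedge\lfloor1/y\rfloor\ge1/(2u(y))$ letters. Hence, for all $S\ge2$,
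$$\Omega\asymp[\omega(f;\cdot)]_{1/S}.\tag{14}$$

Let $\Gamma=\sup_y\varphi^2(y)(s(y)-s(\frac12))^2/u(y)$. By (3), $nV^*\le4\Gamma$. It remains to prove $\Gamma\lesssim nV^*$.

Let $S\ge3$ and $y\le1/2$. Give one letter the mass $1/2$, give $(S-2)\wedge\lfloor1/(2y)\rfloor\ge1/(4u(y))$ letters the mass $y$, and put the rest on one more letter. Then (3) gives
$$y\,(s(y)-s(\tfrac12))^2/u(y)\le8nV^*.$$
For $y>1/2$, the distribution $(y,1-y)$ gives $\varphi^2(y)(s(y)-s(1-y))^2\le nV^*$. Combine this with the preceding bound at $1-y$.

If $S=2$, then $s(1-y)=-s(y)$ and $s(\frac12)=0$, so the distribution $(y,1-y)$ alone suffices. ∎

### B. Proof of Corollary 2

The function $f(x)=x\ln_\alpha(1/x)$ is concave, with $f'(x)=\alpha\ln_\alpha(1/x)-1$ and $f''(x)=-\alpha x^{\alpha-2}$. Let $u(y)=y+1/S$ and $m=S\vee n$.

*Bias.* For $y>1/n$, (7) gives
$$\omega(f;y)\le2y^{\alpha-1}/n\lesssim\Omega_\alpha u(y).$$
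For $y\le1/n$, we have $I(y)=[0,z]$ with $1/n\le z\le2/n$. By concavity, $\omega(f;y)=y\int_{1/z}^{1/y}t^{-\alpha}dt$. Therefore
$$\frac{\omega(f;y)}{u(y)}\le\Big(1\wedge\frac Sn\Big)\int_{n/2}^mt^{-\alpha}dt+Sm^{-\alpha}\lesssim\Omega_\alpha .$$

At $y=1/(2m)$, the same formula gives $\omega/u\ge\frac S{3m}\int_n^{2m}t^{-\alpha}dt$. This has the order of $\Omega_\alpha$ unless $S\le n$ and $\alpha>1$. In that case take $y=1/S$. Then $\delta(y)\le y$, so $\omega(f;y)\ge\frac12(2y)^{\alpha-2}\delta(y)^2$ and $\omega/u\gtrsim S^{2-\alpha}/n$. By (14), $\Omega\asymp\Omega_\alpha$.

*Variance.* For $y>1/n$, (7) gives $|s(f;y)-f'(y)|\le2\delta(y)y^{\alpha-2}$. For $y\le1/n$, we have $s(f;y)=\ln_\alpha(1/z)=f'(1/n)+O(n^{1-\alpha})$. In both cases,
$$\frac{\varphi(y)}{\sqrt n}\,\big|s(f;y)-f'(y\vee\tfrac1n)\big|\lesssim\Omega_\alpha\sqrt{u(y)}.$$
With $\xi=\ln_\alpha(n\wedge p_Z^{-1})$, (3) now gives
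$$\sqrt{V(P)}=\alpha\sqrt{\operatorname{Var}(\xi)/n}+O(\Omega_\alpha).$$

For the upper bound, write $0\le\xi\le\ln_\alpha S+\zeta_Z$, where $\zeta_i=\big(\int_S^{n\wedge1/p_i}t^{-\alpha}dt\big)_+$. If $S\ge n$, all $\zeta_i$ vanish. Otherwise $\sqrt{p_i}\,\zeta_i\le2(S^{1/2-\alpha}\vee n^{1/2-\alpha})$, so
$$\frac{\mathbb E\zeta_Z^2}n\lesssim\frac{S^{2-2\alpha}}n+\frac S{n^{2\alpha}}\lesssim\frac{(\ln_\alpha S)^2}n+\Omega_\alpha^2 .$$

For the lower bound, note that $\ln_\alpha S\le\ln_\alpha(S\wedge n)+\Omega_\alpha$. If $\alpha\le1/2$, then $\ln_\alpha(S\wedge n)/\sqrt n\lesssim\Omega_\alpha$. If $\alpha>1/2$, give one letter the mass $2/3$ and spread the rest evenly, which gives $\operatorname{Var}\xi\gtrsim(\ln_\alpha(S\wedge n))^2$. Theorem 1 completes the proof. ∎

### C. Proof of Theorem 3

Let $\alpha>1/2$. The bias is uniformly $o(n^{-1/2})$, by Lemma 5 for $\alpha\le3/2$ and by [1, Theorem 1] otherwise. Lemma 6(b) then gives the claim.

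Let $\alpha\le1/2$, and take any sequence of distributions. Along a subsequence, $np_i\to\lambda_i\in[0,\infty]$ for each $i$. Let $T=\{i:\lambda_i<\infty\}$ and $k=S-|T|\ge1$. Write
$$n^\alpha(F(P_n)-F(P))=U+W,$$
where $U$ and $W$ are the sums of $X_i^\alpha-(np_i)^\alpha$ over $T$ and over its complement.

The counts in $T$ converge in law to independent Poisson variables, and all their moments are bounded. Hence
$$\mathbb EU^2\to\Big(\sum_{i\in T}\kappa(\lambda_i)\Big)^2+\sum_{i\in T}\operatorname{Var}(N_{\lambda_i}^\alpha).$$
If $\alpha<1/2$, then $\|W\|_2\to0$ by (13). The limiting risk is therefore at most the stated supremum.

If $\alpha=1/2$, then (7) and (4) give $\|W-W_0\|_2\to0$, where $W_0=\sum_{i\notin T}(X_i-np_i)/(2\sqrt{np_i})$. By (3),
$$\mathbb EW_0^2=\frac14\Big(k-\Big(\sum_{i\notin T}\sqrt{p_i}\Big)^2\Big)\le\frac{k-1}4+o(1).$$
Write $X_T$ and $p_T$ for the sums over $T$. Given the counts in $T$, the conditional mean of $X_i-np_i$ for $i\notin T$ is $p_i(np_T-X_T)/(1-p_T)$. So the conditional mean of $W_0$ has $L^2$ norm $O(n^{-1/2})$, and $\mathbb E[UW_0]\to0$.

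As $\lambda\to\infty$, we have $\kappa(\lambda)\to0$ and $\operatorname{Var}\sqrt{N_\lambda}\to1/4$. Sending $k-1$ of the parameters to infinity shows that the upper limit of the risk is again at most the stated supremum.

Conversely, fix $\lambda_1,\dots,\lambda_{S-1}$ and take $p_i=\lambda_i/n$ for $i<S$. Then $k=1$ and $\|W\|_2\to0$, so every value in the supremum is attained in the limit. ∎

## References

[1] J. Jiao, K. Venkat, Y. Han and T. Weissman, "Maximum likelihood estimation of functionals of discrete distributions," *IEEE Trans. Inf. Theory*, vol. 63, 2017; arXiv:1406.6959.

[2] L. Paninski, "Estimation of entropy and mutual information," *Neural Comput.*, vol. 15, 2003.

[3] J. Jiao, K. Venkat, Y. Han and T. Weissman, "Minimax estimation of functionals of discrete distributions," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[4] Y. Wu and P. Yang, "Minimax rates of entropy estimation on large alphabets via best polynomial approximation," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

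[5] K. Fukuchi and J. Sakuma, "Minimax optimal additive functional estimation with discrete distribution," arXiv:1812.00001.

[6] Y. Han, J. Jiao and T. Weissman, "Adaptive estimation of Shannon entropy," arXiv:1502.00326.

[7] J. Jiao, Y. Han and T. Weissman, "Minimax estimation of the $L_1$ distance," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[8] V. Totik, "Approximation by Bernstein polynomials," *Amer. J. Math.*, vol. 116, 1994.

[9] H.-B. Knoop and X.-L. Zhou, "The lower estimate for linear positive operators (II)," *Results Math.*, vol. 25, 1994.

[10] Z. Ditzian and V. Totik, *Moduli of Smoothness*. Springer, 1987.

[11] J. A. Adell and D. Cárdenas-Morales, "Strong converse inequalities for Bernstein polynomials with explicit asymptotic constants," arXiv:2409.03382.

[12] I. Gadjev and P. E. Parvanov, "Weighted approximation in uniform norm by Meyer-König and Zeller operators," *Ann. Sofia Univ. Fac. Math. Inform.*, vol. 104.

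[13] B. R. Draganov, "Strong estimates of the weighted simultaneous approximation by the Bernstein and Kantorovich operators and their iterated Boolean sums," *J. Approx. Theory*, vol. 200, 2015.

[14] D. Reeb and M. M. Wolf, "Tight bound on relative entropy by entropy difference," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[15] D. H. Hyers, "On the stability of the linear functional equation," *Proc. Nat. Acad. Sci. USA*, vol. 27, 1941.

[16] K. Joag-Dev and F. Proschan, "Negative association of random variables with applications," *Ann. Statist.*, vol. 11, 1983.
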